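\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Long-time asymptotics for entanglement and correlations after a quantum quench}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study block Toeplitz matrices whose symbol $e^{itH(k)}G(k)e^{-itH(k)}$ oscillates at a rate $t$ proportional to the size of the matrix. They govern free fermionic chains after a global quench, where the Calabrese--Cardy quasiparticle picture describes the term linear in $t$. We find the next term. The tool is the nonlinear steepest descent method with a complex exponent, in the form given by Rybalko and Shepelsky \cite{RS} for the nonlocal nonlinear Schr\"odinger equation. The determinant turns out to contain a power of $t$ that depends on the ray. We deduce an explicit logarithmic correction to the von Neumann entropy and to every R\'enyi entropy, for any number of bands and intervals. In particular, the tripartite information after the N\'eel quench, which vanishes in the quasiparticle picture, diverges logarithmically. We also show that the amplitude in the Calabrese--Essler--Fagotti formula for the Ising two-point function is unbounded inside the light cone.
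\end{abstract}

\section{Introduction}

We consider the block Toeplitz matrices
\begin{subequations}\label{main}
\begin{align}
&T_A(G_t)=\Big(\frac1{2\pi}\int_0^{2\pi}e^{-ik(x-x')}G_t(k)\,dk\Big)_{x,x'\in A},\qquad G_t=e^{itH}Ge^{-itH},\\
&A=\mathbb Z\cap\big([x_1,x_2)\cup\dots\cup[x_{2m-1},x_{2m})\big),\qquad x_a=\xi_at+O(1),
\end{align}
\end{subequations}
as $t\to\infty$ along a \emph{ray}, that is, for fixed $\xi_1<\dots<\xi_{2m}$. Here the $x_a$ are integers, $H(k)$ and $G(k)$ are real-analytic $2\pi$-periodic $n\times n$ matrix functions, and $H(k)$ is Hermitian.

Such matrices describe a global quantum quench. A chain of fermions with $n$ modes per cell starts in a translation invariant Gaussian state with covariance $0\le C(k)\le I$ and evolves with the one-particle Hamiltonian $H$. The entropies of the modes in $A$ are then \cite{Pe}
\begin{equation}\label{entropy}
S_\alpha(A,t)=\tr f_\alpha\big(T_A(C_t)\big),\qquad f_\alpha(x)=\frac{\ln(x^\alpha+(1-x)^\alpha)}{1-\alpha},\quad\alpha>0.
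\end{equation}
The limit $f_1(x)=-x\ln x-(1-x)\ln(1-x)$ gives the von Neumann entropy.

Calabrese and Cardy \cite{CC} explained the growth of \eqref{entropy} by the ballistic motion of entangled pairs of quasiparticles. Fagotti and Calabrese \cite{FC} derived the resulting linear term for an interval of the XY chain, using a multidimensional stationary phase method. The picture was later extended to several intervals and to multiplets of quasiparticles \cite{BC,BTC,CA,PB}. With the method of \cite{FC}, Calabrese, Essler and Fagotti \cite{CEF} found the exponential rate of the two-point function of the Ising order parameter, and they proposed a formula with a constant amplitude. As they point out, the Szeg\H o and Fisher--Hartwig theorems do not apply to \eqref{main}, because the symbol changes with the size of the matrix. To our knowledge, the term that follows the linear one has remained undetermined, even for a single interval.

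Our approach comes from the work of Rybalko and Shepelsky \cite{RS} on the nonlocal nonlinear Schr\"odinger equation. They applied the Deift--Zhou method \cite{DZ} to a Riemann--Hilbert (RH) problem with two reflection coefficients $r_1,r_2$ that are not complex conjugate. The exponent $\nu=-\frac1{2\pi}\ln(1+r_1r_2)$ is then complex. The outer solution is unbounded at the stationary point, and the local solution is conjugated by a matrix that grows with $t$. They showed that the method tolerates both effects as long as $|\Im\nu|<\frac12$, and that it produces a power of $t$ which varies from ray to ray.

We show that \eqref{main} leads to an RH problem of size $2mn$ which splits, near each stationary point, into problems of exactly this kind. If $G+G^*>0$, the restriction on $\Im\nu$ holds automatically. This gives the determinant up to a bounded factor (Theorem \ref{th1}) and, for every $\alpha>0$,
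\[
S_\alpha(A,t)=t\,\mathcal L[f_\alpha]+\mathcal B[f_\alpha]\ln t+o(\ln t)
\]
(Theorem \ref{th2}). Here $\mathcal L$ is the quasiparticle prediction and $\mathcal B$ is explicit.

Several other ingredients are borrowed. The passage to an RH problem is that of \cite{IIKS1}; it was used for static entropies in \cite{IJK}. Oscillatory RH problems of arbitrary size were studied in \cite{V}. Ray-dependent powers are known for the scalar Fredholm determinants of equilibrium correlation functions \cite{IIKS2,Ko}, see also \cite{Ga}. Complex exponents occur there too, and we take from \cite{KKMST,Ko} the device of letting $\nu$ depend on $k$ in the local solution. The functional $\mathcal B$ is a relative of those of Landau and Widom \cite{LW,W}, and the passage from polynomials to entropies follows the strategy of \cite{LSS,So}.

The RH problem is set up in Section 2 and analyzed in Section 3. Section 4 deals with the entropies. In Section 5 we apply the results to the N\'eel quench and to the Ising chain, where we correct the formula of \cite{CEF} (Theorem \ref{th3}).

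\section{Toeplitz determinants and the Riemann--Hilbert problem}

By Rellich's theorem $H=U\eps U^{-1}$, where $U$ is unitary, $\eps=\diag(\eps_1,\dots,\eps_n)$, and both are analytic on $\R$. We call the indices $j=1,\dots,n$ \emph{bands}. Put $\hat G=U^{-1}GU$, and let $\hat G_Q$ be its principal submatrix for a set of bands $Q$, with $\det\hat G_\emptyset=1$. The quasiparticles of momentum $k$ that start at $yt$ and are in $A$ at time $t$ form the set
\[
Q(y,k)=\{j:\ y+\eps_j'(k)\in(\xi_1,\xi_2)\cup\dots\cup(\xi_{2m-1},\xi_{2m})\}.
\]
This set changes across the $N=2mn$ curves
\begin{equation}\label{curves}
y=y_p(k):=\xi_a-\eps_j'(k),\qquad p=(a,j).
\end{equation}
A point $c=(y_c,k_c)\in\R\times(\R/2\pi\mathbb Z)$ lying on more than one curve is a \emph{corner}. We assume everywhere that the ray is \emph{regular}: at each corner exactly two curves meet, and they meet transversally.

There are then finitely many corners. No two bands coincide identically, so $U$ is unique up to the order and the phases of its columns. The shift $k\mapsto k+2\pi$ may permute the bands. The objects that we use globally do not depend on these choices.

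The two curves through a corner $c$ belong to different bands $i$ and $j$. The four adjacent regions therefore carry sets $Q_c$, $Q_c\cup\{i\}$, $Q_c\cup\{j\}$, $Q_c\cup\{i,j\}$. For a quantity $\varphi(Q)$ evaluated at $k=k_c$, put
\[
\partial_c\varphi=\varphi(Q_c\cup\{i,j\})+\varphi(Q_c)-\varphi(Q_c\cup\{i\})-\varphi(Q_c\cup\{j\}).
\]

We call $G$ \emph{accretive} if $G+G^*>0$ on $\R$. Then $\hat G_Q$ and $T_A(G_t)$ are accretive too, and $\ln\det$ denotes the trace of the principal logarithm. Define
\begin{equation}\label{nu}
\nu_c=-\frac1{2\pi}\,\partial_c\ln\det\hat G_Q .
\end{equation}

\begin{lemma}\label{l-acc}
Let $G$ be accretive and $j\notin Q$. Then $\det\hat G_{Q\cup\{j\}}/\det\hat G_Q$ has positive real part, and its principal logarithm is $\ln\det\hat G_{Q\cup\{j\}}-\ln\det\hat G_Q$. Consequently $|\Im\nu_c|<\frac12$.
\end{lemma}
\begin{proof}
The reciprocal of the ratio is a diagonal entry of the accretive matrix $\hat G_{Q\cup\{j\}}^{-1}$. The second claim follows by continuity along $(1-\tau)I+\tau G$, $0\le\tau\le1$. Finally, $2\pi\nu_c$ is a difference of two such logarithms.
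\end{proof}

Identify a sequence $(u_x)$ with $\sum u_xe^{ikx}$. Let $\Pi$ and $P_A$ be the projections onto sequences supported in $\{x\ge0\}$ and in $A$. Put $s_a=(-1)^{a-1}$. Let $E$ be the block column $(e^{-ikx_a}I_n)_a$ and $F$ the block row $(s_ae^{ikx_a}I_n)_a$. Then
\[
P_A=F\Pi E,\qquad FE=0 .
\]
Our RH problem asks for an $N\times N$ matrix $M(k)$, analytic and $2\pi$-periodic in $\mathbb C\setminus\R$, bounded together with its inverse, whose continuous boundary values from above ($+$) and below ($-$) satisfy
\begin{equation}\label{RH}
M_+=M_-J,\qquad J=I+E(G_t-I)F;\qquad M\to I\ \text{ as }\Im k\to-\infty .
\end{equation}
In the variable $e^{ik}$ this is a problem on the unit circle. Since $J$ is analytic, $M_\pm$ continue across $\R$.

To separate the oscillations, put $g=Ue^{it\eps}$, $\theta_p=\eps_j(k)-\xi_ak$ for $p=(a,j)$, and
\[
\Phi=\diag(e^{-ikx_a})\otimes g=Ve^{it\Theta},\qquad\Theta=\diag(\theta_p).
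\]
Note that $\theta_p'=-y_p$, and that $V^{\pm1}$ are analytic near $\R$ and locally bounded uniformly in $t$. With the column $E_0=(I_n)_a$ and the row $F_0=(s_aI_n)_a$ we have $E=\Phi E_0g^{-1}$ and $F=gF_0\Phi^{-1}$. Hence
\[
J=\Phi J_0\Phi^{-1},\qquad J_0=I+E_0(\hat G-I)F_0 ,
\]
where $J_0$ does not depend on $t$.

\begin{lemma}\label{l-diff}
Let $G$ be accretive and depend smoothly on a parameter $\tau$, and denote $\partial_\tau$ by a dot. If \eqref{RH} has a solution, then with $\Psi=M_+\Phi$
\begin{equation}\label{diff}
\partial_\tau\ln\det T_A(G_t)=\frac1{2\pi i}\int_0^{2\pi}\tr\big(\Psi^{-1}\Psi'J_0^{-1}\dot J_0\big)\,dk .
\end{equation}
\end{lemma}
\begin{proof}
Since $T_A(G_t)$ is invertible, the equation $u+(G_t-I)P_Au=v$ is solvable for every $v$, and $P_Au=T_A(G_t)^{-1}P_Av$. The function $w=Eu$ satisfies $(I-\Pi)w+J\Pi w=Ev$. Multiplying by $M_-$ and applying $\Pi$, we get $\Pi w=M_+^{-1}\Pi M_-Ev$. Also $M_-E=M_+E$, because $JE=E$. Thus
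\[
T_A(G_t)^{-1}P_A=FM_+^{-1}\,\Pi\,M_+E .
\]
The kernel of $\Pi$ is $\frac1{2\pi}(1-e^{i(k-k'+i0)})^{-1}$. As $FE=0$, the operator above has a smooth kernel, whose diagonal is
\[
\frac1{2\pi i}FM_+^{-1}(M_+E)'=\frac1{2\pi i}\,gF_0\Psi^{-1}\Psi'E_0g^{-1}.
\]
Multiply by $\dot G_t=g(\partial_\tau\hat G)g^{-1}$, take the trace and integrate. It remains to note that $E_0(\partial_\tau\hat G)F_0=\dot J_0=J_0^{-1}\dot J_0$.
\end{proof}

\section{The long-time behavior of the determinant}

Let $G$ be accretive. We apply Lemma \ref{l-diff} to the accretive family $(1-\tau)I+\tau G$, $0\le\tau\le1$, which we denote by $G$ again. All estimates below are uniform in $\tau$. Let $\mathcal K$ be the set of the corner momenta $k_c$. If it is empty, we put an arbitrary point into it.

\subsection{Factorizations of the jump}

On an arc between consecutive points of $\mathcal K$, order the indices $p$ by increasing $y_p$. By Sylvester's identity, the principal minor of $J_0$ on $\{p:y_p<y\}$ equals
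\[
\det\Big(I_n+(\hat G-I_n)\sum_{y_{(a,j)}<y}s_ae_je_j^T\Big)=\det\hat G_{Q(y,k)},
\]
because the sum is the coordinate projection onto $Q(y,k)$. These minors do not vanish, so
\begin{equation}\label{LDR}
J_0=LDR,\qquad D=\diag(d_p),\qquad d_p=\frac{\det\hat G_{Q(y_p+0,k)}}{\det\hat G_{Q(y_p-0,k)}},
\end{equation}
with $L$ lower and $R$ upper unitriangular. The factors are analytic near the closed arc, and $\Re d_p>0$ by Lemma \ref{l-acc}.

At a point $k_0\in\mathcal K$ the order changes by disjoint transpositions of neighbors, one for each corner above $k_0$. Join the two indices of each such corner into a block, and regard the other indices as blocks of size one. The blocks keep their order near $k_0$. Hence there is a block triangular factorization $J_0=L_0BR_0$, analytic in a full neighborhood of $k_0$, with $B$ block diagonal. By its uniqueness, on either side of $k_0$
\[
L=L_0L_B,\qquad R=R_BR_0,\qquad B=L_BDR_B,
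\]
where $L_B$ and $R_B$ are block diagonal.

Let $D^<$ and $D^>$ be the continuations of $D$ from $k<k_0$ and from $k>k_0$. Write a block of size two in the order $(p,q)$ for which $y_p>y_q$ when $k>k_0$. On this block $B=j_0D^>$, where
\begin{equation}\label{j0}
j_0=\begin{pmatrix}1&r_2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\r_1&1\end{pmatrix}
=\begin{pmatrix}1&0\\\frac{r_1}{1+r_1r_2}&1\end{pmatrix}(1+r_1r_2)^{\sigma_3}\begin{pmatrix}1&\frac{r_2}{1+r_1r_2}\\0&1\end{pmatrix},
\end{equation}
$\sigma_3=\diag(1,-1)$, and $r_1(k),r_2(k)$ are analytic. These are the two factorizations of \cite{RS}, and as there, $r_1$ and $r_2$ need not be conjugate. Comparison with \eqref{LDR} gives $1+r_1r_2=d_p^</d_p^>$. Put
\begin{equation}\label{Lambda}
\nu(k)=-\frac1{2\pi}\ln(1+r_1r_2),\qquad\Lambda(k)=\frac{\ln D^<-\ln D^>}{2\pi i}.
\end{equation}
Then $\Lambda=i\nu\sigma_3$ on each block of size two, and $\Lambda=0$ on the others. Moreover $\nu(k_0)=\pm\nu_c$. By Lemma \ref{l-acc}, for some $\beta>0$,
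\begin{equation}\label{window}
|\Im\nu(k)|\le\beta<\tfrac12\qquad\text{near }k_0 .
\end{equation}

\subsection{Deformation of the RH problem}

Fix a small $\varrho>0$. The diagonals $|\Re(k-k_0)|=|\Im k|$, $k_0\in\mathcal K$, cut the strips $0<\pm\Im k<\varrho$ into triangles with a vertex in $\mathcal K$ and trapezoids based on the arcs. Let $\hat M=M$ outside the strips, and
\[
\hat M\Phi=\begin{cases}
M\Phi R^{-1}\ \text{ in the upper trapezoids},& M\Phi R_0^{-1}\ \text{ in the upper triangles},\\
M\Phi L\ \text{ in the lower trapezoids},& M\Phi L_0\ \text{ in the lower triangles}.
\end{cases}
\]
If $p$ precedes $q$ on an arc, then $\theta_p'-\theta_q'=y_q-y_p\ge c_0\dist(k,\mathcal K)$ on it, by transversality. Taylor's formula gives, in the closed upper trapezoid,
\begin{equation}\label{sign}
\Im(\theta_p-\theta_q)\ge c_1\Im k\cdot\dist(k,\mathcal K),\qquad c_1>0 .
\end{equation}
If $p$ and $q$ lie in different blocks, then $\Im(\theta_p-\theta_q)\ge c_1\Im k$ in the upper triangle as well. The reflected estimates hold below $\R$.

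Therefore the jumps of $\hat M$ off $\R$ are exponentially close to $I$ outside any fixed neighborhood of $\mathcal K$. On $\R$ the jump is
\[
\mathcal D=\Phi D\Phi^{-1}=\bigoplus_aU\diag\big(d_{(a,1)},\dots,d_{(a,n)}\big)U^{-1}.
\]
It does not depend on $t$, and it is uniformly accretive.

\subsection{Reduction to model problems}

\emph{The outer solution.} By accretivity, the Toeplitz equations $(I-\Pi)(M^{\rm out}_-\mathcal D)=0$ and $\Pi(\mathcal DX)=I$ have solutions $M^{\rm out}_-\in I+\Ker\Pi$ and $X\in\Ran\Pi$, with bounded $L^2$ norms. Put $M_+^{\rm out}=M_-^{\rm out}\mathcal D$. Liouville's theorem gives $M^{\rm out}_+X=M^{\rm out}_-\mathcal DX=I$. Thus $M^{\rm out}$ has the jump $\mathcal D$, and $(M^{\rm out})^{\pm1}$ are of Hardy class $H^2$ on both sides. Away from $\mathcal K$ they continue analytically across $\R$.

Near $k_0\in\mathcal K$ define, with the principal branch,
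\[
\delta(k)=(k-k_0)^{\Lambda(k)}\delta_0(k),\qquad\delta_0=\begin{cases}D^>,&\Im k>0,\\ I,&\Im k<0.\end{cases}
\]
Then $\delta_+=\delta_-D$. The function $\delta$ may be unbounded, but $\delta^{\pm1}=O(|k-k_0|^{-\beta})$ is square integrable by \eqref{window}. Hence
\[
X_0=M^{\rm out}V\delta^{-1}
\]
and its inverse have boundary values in $L^1$ and no jump. By Morera's theorem they are analytic and uniformly bounded near $k_0$.

\emph{The local solution.} For a block $(p,q)$ of size two, define $\zeta$ by
\[
t(\theta_p-\theta_q)(k)=2\phi-\zeta^2/2,\qquad 2\phi=t(\theta_p-\theta_q)(k_0),
\]
so that $\zeta/\sqrt t$ is a conformal coordinate at $k_0$, real and increasing on $\R$. Let $m^\Gamma(\zeta)$ be the model solution of Appendix A with the parameters $r_1(k),r_2(k)$, and with its four rays moved onto the images of the diagonals. On the block put
\begin{equation}\label{Z}
Z=\Delta\,m^\Gamma\Delta^{-1},\qquad\Delta=e^{i\phi\sigma_3}\Big(\frac{k-k_0}{\zeta}\Big)^{i\nu(k)\sigma_3}.
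\end{equation}
On blocks of size one put $Z=1$. The matrix $\Delta$ is analytic near $k_0$, with $\Delta^{\pm1}=O(t^{\beta/2})$ and $\Delta^{-1}\Delta'=O(\ln t)$.

By \eqref{mG}, on a block of size two $Z\delta e^{it\Theta}$ equals
\[
e^{it(\theta_p+\theta_q)/2}\Delta\,m_0\,\delta_0,
\]
multiplied on the right by $R_B^{-1}$ in the upper trapezoids and by $L_B$ in the lower ones. The displayed function has the jump $j_0D^>=B$ on $\R$. The matrix $\hat M\Phi$ arises by the same multiplications from the function equal to $M\Phi R_0^{-1}$ above $\R$ and to $M\Phi L_0$ below, whose jump is also $B$. So $\hat MV(Z\delta)^{-1}$ is analytic in a full neighborhood of $k_0$.

\emph{The error.} Fix a small $\rho<\varrho$ and put
\begin{equation}\label{Y}
Y=\begin{cases}\hat MV(X_0Z\delta)^{-1},&|k-k_0|<\rho,\ k_0\in\mathcal K,\\ \hat M(M^{\rm out})^{-1},&\text{elsewhere}.\end{cases}
\end{equation}
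This function has no jump on $\R$ or inside the discs. On the circles its jump is $(X_0ZX_0^{-1})^{\pm1}=I+O(t^{\beta-1/2})$, and its other jumps are exponentially close to $I$. By \eqref{window}, this is a small-norm problem on a fixed contour. For large $t$ it has a solution, and $Y^{\pm1}$, $Y'$ are bounded at any fixed distance from the contour. Read backwards, our transformations produce a solution of \eqref{RH}, so Lemma \ref{l-diff} applies.

We need to estimate $\omega=(\hat MV)^{-1}(\hat MV)'$. In each trapezoid, join the ends of its base by a path that leaves them at the angle $\pi/8$ and otherwise stays in the interior. We claim that
\begin{equation}\label{om1}
\omega=O(\sqrt t)\qquad\text{on these paths and on }\R,
\end{equation}
and that the diagonal entries satisfy
\begin{equation}\label{om2}
\int_{t^{-1/2}<|k-k_0|<\rho/2}\Big|(\omega_+)_{pp}-\frac{\Lambda_{pp}(k_0)}{k-k_0}\Big|\,dk=O(1).
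\end{equation}
If $\dist(k,\mathcal K)\ge\rho/2$, then \eqref{Y} with $\rho/4$ in place of $\rho$ gives $\omega=O(1)$. If $|k-k_0|<\rho/2$, then $\hat MV=YX_0Z\delta$, whence
\begin{equation}\label{om3}
\omega=(Z\delta)^{-1}O(1)\,Z\delta+(Z\delta)^{-1}(Z\delta)' .
\end{equation}
On a block of size two, $Z\delta=\Delta m^\Gamma\zeta^{i\nu\sigma_3}e^{-i\phi\sigma_3}\delta_0$, and its determinant is bounded away from zero.

For $|k-k_0|\le t^{-1/2}$ we use that $m^\Gamma\zeta^{i\nu\sigma_3}$ is, in each sector, an entire function of $\zeta$. The two terms of \eqref{om3} are then $O(t^\beta)$ and $O(\sqrt t)$.

For $|k-k_0|\ge t^{-1/2}$ we use $m^\Gamma=I+O(1/\zeta)$. The diagonal entries of $Z\delta$ are $O(|k-k_0|^{-\beta})$. The off-diagonal ones are $O(t^{\beta/2}|\zeta|^{\beta-1})$, which is again $O(|k-k_0|^{-\beta})$ because $\beta<\frac12$. So the first term of \eqref{om3} is $O(|k-k_0|^{-2\beta})$. This is integrable, by \eqref{window} once more, and it is $O(\sqrt t)$. The second term equals
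\[
\delta^{-1}\delta'+\delta^{-1}\Delta\Big\{(m^\Gamma)^{-1}\Big(\frac{dm^\Gamma}{dk}+[\Delta^{-1}\Delta',m^\Gamma]\Big)\Big\}\Delta^{-1}\delta .
\]
Here $\delta^{-1}\delta'=\Lambda(k_0)/(k-k_0)+O(|\ln|k-k_0||)$. By Cauchy's estimates and $|\zeta|=O(\sqrt t)$, the braces are
\[
O\big(\sqrt t\,|\zeta|^{-2}+|\zeta|^{-1}\ln t\big)=O\big(\sqrt t\,|\zeta|^{-3/2}\big),
\]
and the integral of this bound in $k$ is $O(1)$. Conjugation by $\delta^{-1}\Delta$ preserves the diagonal entries and multiplies the others by $O(|\zeta|^{2\beta})$. This proves \eqref{om1} and \eqref{om2}.

\emph{Evaluation of \eqref{diff}.} Put
\[
\Omega=(\hat M\Phi)^{-1}(\hat M\Phi)'=it\Theta'+e^{-it\Theta}\omega e^{it\Theta}.
\]
On each arc $\Psi=\hat M_+\Phi R$ and $\Omega_+=D^{-1}\Omega_-D+D^{-1}D'$. By \eqref{LDR}, the integrand of \eqref{diff} is
\begin{equation}\label{four}
\tr(\Omega_+D^{-1}\dot D)+\tr(\Omega_+\dot RR^{-1})+\tr(\Omega_-L^{-1}\dot L)+\tr(R^{-1}R'J_0^{-1}\dot J_0).
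\end{equation}
The last term does not depend on $t$. Since $\dot RR^{-1}$ is strictly upper triangular, the second term equals $\tr(\omega_+e^{it\Theta}\dot RR^{-1}e^{-it\Theta})$. Move its integral to the path in the upper trapezoid. By \eqref{sign} and \eqref{om1}, the result is $O(\int_0^\infty\sqrt t\,e^{-c_2ts^2}ds)=O(1)$. The third term is treated likewise in the lower trapezoid.

The first term of \eqref{four} is $-it\sum_py_p\,\partial_\tau\ln d_p+\tr(\omega_+\partial_\tau\ln D)$. Summation by parts and Lemma \ref{l-acc} give
\[
-\sum_py_p\ln d_p=\int_\R\ln\det\hat G_{Q(y,k)}\,dy .
\]
By \eqref{om1}, \eqref{om2} and \eqref{Lambda}, the integral of $\tr(\omega_+\partial_\tau\ln D)$ equals, up to $O(1)$,
\[
\frac{\ln t}2\sum_{k_0\in\mathcal K}\tr\big(\Lambda\,\partial_\tau(\ln D^>-\ln D^<)\big)(k_0)
=-\pi i\ln t\sum_{k_0\in\mathcal K}\tr(\Lambda\dot\Lambda)(k_0)=2\pi i\ln t\sum_c\nu_c\dot\nu_c .
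\]
Integrating \eqref{diff} over $0\le\tau\le1$, we obtain

\begin{theorem}\label{th1}
Let the ray be regular and let $G$ be accretive. Then, as $t\to\infty$,
\begin{equation}\label{det}
\ln\det T_A(G_t)=\frac t{2\pi}\int_0^{2\pi}\!\!\int_\R\ln\det\hat G_{Q(y,k)}(k)\,dy\,dk+\frac12\sum_c\nu_c^2\,\ln t+O(1),
\end{equation}
where the sum runs over the corners and $\nu_c$ is given by \eqref{nu}. The remainder is uniform over sets of accretive symbols that are compact in the supremum norm on a strip around $\R$.
\end{theorem}

\begin{rem}
A fixed smooth accretive symbol produces no power of the size, by the Szeg\H o--Widom theorem. Here the power is created by the oscillations, and it changes with the ray because the corners move.
\end{rem}

\begin{rem}\label{r-fcs}
The symbol $e^{-i\varphi/2}(I-C)+e^{i\varphi/2}C$ is accretive for $|\varphi|<\pi$. Up to a phase, its determinant is the characteristic function of the number of particles in $A$. So Theorem \ref{th1} covers the full counting statistics.
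\end{rem}

\section{The long-time behavior of the entropies}

Let $0\le C\le I$ be analytic, and regard $T=T_A(C_t)$ as the operator $P_AC_tP_A$. For $0<\gamma<1$, let $\mathcal F_\gamma$ consist of the functions $f\in C[0,1]\cap C^2(0,1)$ with $f(0)=0$ and
\[
\|f\|_\gamma=|f(1)|+\sup_{0<x<1}\,(x(1-x))^{2-\gamma}|f''(x)|<\infty .
\]
We have $f_\alpha\in\mathcal F_\gamma$ for $\gamma<\min(\alpha,1)$. Let $\mathcal N_Q(x)$ count the eigenvalues of $\hat C_Q$ that do not exceed $x$, and put $\eta_c=\partial_c\mathcal N_Q$. This is a step function supported in $[0,1]$. Define
\begin{align}
\mathcal L[f]&=\frac1{2\pi}\int_0^{2\pi}\!\!\int_\R\tr f\big(\hat C_{Q(y,k)}(k)\big)\,dy\,dk,\label{L}\\
\mathcal B[f]&=-\frac1{8\pi^2}\sum_c\int_0^1\!\!\int_0^1\eta_c(x)\eta_c(x')\frac{f'(x)-f'(x')}{x-x'}\,dx\,dx' .\label{B}
\end{align}
Both functionals are bounded on $\mathcal F_\gamma$. For $\mathcal B$, note that the double integral of the modulus of the difference quotient is at most $2\int_0^1|f''|f_1\,dx$.

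Let $f(x)=\ln(a+bx)$, where $\Re(a+bx)>0$ on $[0,1]$. The difference quotient in \eqref{B} is then $-f'(x)f'(x')$. For $G=a+bC$ we have $2\pi\nu_c=\int\eta_cf'$. So \eqref{det} reads
\begin{equation}\label{poly}
\tr f\big(T_A(C_t)\big)=t\,\mathcal L[f]+\mathcal B[f]\ln t+O(1).
\end{equation}
This is uniform for $a=1$ and complex $b$ with $|b|=\frac12$. Cauchy's formula in $b$ shows that \eqref{poly} holds for every polynomial with $f(0)=0$. To go beyond polynomials we need a bound that is uniform in $f$.

\begin{lemma}\label{l-apr}
For $t\ge2$ and $f\in\mathcal F_\gamma$, we have $|\tr f(T)-t\,\mathcal L[f]|\le\mathrm{const}\,\|f\|_\gamma\ln t$.
\end{lemma}

\begin{proof}
\emph{Step 1: functions of operators.} Fix $0<\sigma<\gamma$. Let $[X]_\sigma=\sum_js_j(X)^\sigma$, where $s_j$ are the singular values; this quantity is subadditive. We use Sobolev's inequality \cite{So}: if $0\le T_1,T_2\le I$ and $\|X\|\le1$, then the trace norm satisfies
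\begin{equation}\label{sob}
\|f(T_1)X-Xf(T_2)\|_1\le\mathrm{const}\,\|f\|_\gamma\,[T_1X-XT_2]_\sigma .
\end{equation}
We recall why. After subtracting $f(1)x$ and splitting $f$ in two, we may assume that $f$ vanishes near $1$ and $|f^{(r)}|\le x^{\gamma-r}$ for $r\le2$. Then $f$ has an extension $\tilde f$ supported in $|y|\le x\le1$ with $\bar\partial\tilde f(x+iy)=O(x^{\gamma-2}|y|)$. For $z=x+iy$, the $j$-th singular value of $(T_1-z)^{-1}X-X(T_2-z)^{-1}$ is at most
\[
\min(2|y|^{-1},s_j|y|^{-2})\le2|y|^{-1-\sigma}s_j^\sigma,\qquad s_j=s_j(T_1X-XT_2).
\]
The Helffer--Sj\"ostrand formula now gives \eqref{sob}.

\emph{Step 2: localization.} Take a dyadic partition of unity $1=\sum\psi$ on the circle, with $O(\ln t)$ terms. Each $\psi$ is supported in an interval $\mathcal I$ of length $l\le1$ and satisfies $0\le\psi\le1$, $\psi^{(r)}=O(l^{-r})$. Either $\dist(\mathcal I,\mathcal K)\asymp l\gtrsim t^{-1/2}$, or $\mathcal I$ is \emph{central}: it is centered at a point of $\mathcal K$ and $l\asymp t^{-1/2}$.

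Fix one $\psi$. We write $X\approx X'$ if $[X-X']_\sigma$ is bounded uniformly in $\psi$ and $t$. Compose $U$, $\eps$ and $\hat C$ with a smooth periodic function that is the identity on an interval of length $2$ containing $\mathcal I$. This makes them periodic without changing them on $\mathcal I$. Number the curves \eqref{curves} from $1$ to $N$ in increasing order on $\mathcal I$, or on its right half if $\mathcal I$ is central. Define the scalar projections
\[
P_p=e^{-i\varphi_p}\Pi e^{i\varphi_p},\quad\varphi_p=t\eps_j-kx_a\quad\text{for }p=(a,j);\qquad P_0=I,\quad P_{N+1}=0 .
\]
Let $u$ be supported in $\mathcal I$ with $u^{(r)}=O(l^{-r})$. We claim that
\begin{equation}\label{hankel}
(I-P_p)uP_q\approx0\qquad\text{for }1\le p\le q\le N .
\end{equation}
Let $k_*$ be the center of $\mathcal I$. Up to unitary factors, this operator is the Hankel matrix $\big(l\,\mathsf F(lx+lx')\big)_{x\ge1,\,x'\ge0}$, where
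\[
\mathsf F(z)=\frac1{2\pi}\int\big(ue^{i(\varphi_p-\varphi_q)}\big)(k_*+ls)\,e^{izs}\,ds .
\]
The phase has the $s$-derivative $lt(y_q-y_p)+z+O(1)$. Put $\lambda=lt\max_{\mathcal I}|y_q-y_p|$. For $p<q$, transversality leaves three cases on $\mathcal I$: either $y_q-y_p\asymp1$, or $y_q-y_p\asymp l$, or $\mathcal I$ is central and $\lambda=O(1)$. In all of them, and for $p=q$, the first derivative is at least $c_3\lambda+z-O(1)$ and the higher ones are $O(\lambda+1)$.

Integration by parts shows that $\mathsf F$ and its derivatives decay rapidly on $z\ge-2$, uniformly. So $\mathsf F(z+z')$ extends from the positive quadrant to a Schwartz function with uniform bounds. Expand it in products of Hermite functions. The coefficients decay rapidly. Each product gives a matrix of rank one, whose norm is bounded by a constant times the product of two $H^1$ norms. This proves \eqref{hankel}.

The case $p=q$ and its adjoint give $[u,\Pi]\approx0$. The same argument applies to any fixed smooth periodic function. Hence all these functions commute with $P_A$ and with each $P_p$, up to $\approx$. Together with \eqref{hankel}, this yields
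\begin{equation}\label{nest}
\psi P_pP_q\approx\psi P_{\max(p,q)} .
\end{equation}

\emph{Step 3: the trace.} Put $\mathcal P=\diag_j\big(\sum_as_aP_{(a,j)}\big)$. Commuting $P_A$ with $\psi U$, we get $P_A\psi g\approx\psi g\mathcal P$. Also $C_t\psi g=\psi g\hat C$. Thus $T\psi g\approx\psi g\mathcal P\hat C\mathcal P$.

For $0\le p\le N$, let $\mathsf e_p$ be the coordinate projection onto the set $Q(y,k)$ between the curves $p$ and $p+1$, so that $\mathsf e_0=\mathsf e_N=0$. By \eqref{nest}, $\psi\mathcal P(P_p-P_{p+1})\approx\psi(P_p-P_{p+1})\mathsf e_p$. Therefore
\[
TX_p\approx X_p\,\mathsf e_p\hat C\mathsf e_p,\qquad X_p=\psi g(P_p-P_{p+1}).
\]
Apply \eqref{sob}, sum over $p$, multiply by the unitary $g^{-1}$ and take the trace. Since $\sum X_p=\psi g$,
\[
\tr\big(f(T)\psi\big)=\sum_{p=1}^{N-1}\tr\big(\psi(P_p-P_{p+1})f(\mathsf e_p\hat C\mathsf e_p)\big)+O(\|f\|_\gamma).
\]
The operator $P_p-P_{p+1}$ has a smooth kernel. On $\mathcal I$ its diagonal is
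\[
\frac{\varphi_p'-\varphi_{p+1}'}{2\pi}=\frac t{2\pi}(y_{p+1}-y_p)+O(1).
\]
So, up to $O(\|f\|_\gamma)$, the sum is $t\,\mathcal L[f]$ with the weight $\psi(k)$ inserted in \eqref{L}. On the left half of a central interval some neighboring curves are in the wrong order, but this costs only $O(tl^2\|f\|_\gamma)=O(\|f\|_\gamma)$. Summation over $\psi$ proves the lemma.
\end{proof}

Let $f\in\mathcal F_\gamma$ and $0<\gamma'<\gamma$. The function $(x(1-x))^{2-\gamma'}f''$ is continuous and vanishes at $0$ and $1$. By the Weierstrass theorem, there are polynomials $\tilde f$ with $\tilde f(0)=0$ and $\|f-\tilde f\|_{\gamma'}$ arbitrarily small. Applying \eqref{poly} to $\tilde f$ and Lemma \ref{l-apr} to $f-\tilde f$, we get
\[
\limsup_{t\to\infty}\Big|\frac{\tr f(T)-t\,\mathcal L[f]}{\ln t}-\mathcal B[f]\Big|\le\mathrm{const}\,\|f-\tilde f\|_{\gamma'} .
\]
For an integer $\alpha\ge2$ no approximation is needed. Indeed,
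\[
(1-\alpha)f_\alpha(x)=\sum_{r=-(\alpha-1)/2}^{(\alpha-1)/2}\ln\big(e^{-i\pi r/\alpha}(1-x)+e^{i\pi r/\alpha}x\big),
\]
and \eqref{poly} applies to each term. We have proved

\begin{theorem}\label{th2}
Let the ray be regular and let $0\le C\le I$ be analytic. For every $f\in\mathcal F_\gamma$, $0<\gamma<1$,
\[
\tr f\big(T_A(C_t)\big)=t\,\mathcal L[f]+\mathcal B[f]\ln t+o(\ln t),\qquad t\to\infty,
\]
with $\mathcal L$ and $\mathcal B$ given by \eqref{L} and \eqref{B}. In particular, this holds for the entropies $S_\alpha(A,t)$ with any $\alpha>0$. For integer $\alpha\ge2$ the remainder is $O(1)$.
\end{theorem}

\begin{rem}
The difference quotient of $-f_1'$ is $\int_{\R\setminus[0,1]}(\lambda-x)^{-1}(\lambda-x')^{-1}d\lambda$. So for the von Neumann entropy
\begin{equation}\label{vN}
\mathcal B[f_1]=\frac1{8\pi^2}\sum_c\int_{\R\setminus[0,1]}\big(\partial_c\ln|\det(\lambda-\hat C_Q)|\big)^2d\lambda .
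\end{equation}
Different corners cannot cancel, and the correction is positive unless every $\eta_c$ vanishes.
\end{rem}

\begin{rem}
We do not identify the bounded terms. Nor do we treat irregular rays, such as the edge of the light cone, or symbols with jumps, which arise from critical initial states.
\end{rem}

\section{N\'eel and Ising initial states}

In both examples $n=2$, and $\hat C$ is a projection of rank one with diagonal entries $\mathsf p$ and $1-\mathsf p$. Then $\tr f_\alpha(\hat C_Q)$ equals $f_\alpha(\mathsf p)$ if $Q$ has one element, and zero otherwise. By \eqref{vN}, a corner contributes to $\mathcal B[f_1]$ the amount
\[
b(\mathsf p)=\frac1{4\pi^2}\int_0^\infty\ln^2\Big(1+\frac{\mathsf p(1-\mathsf p)}{s(s+1)}\Big)ds .
\]
The substitution $w=1/(2s+1)$ and an integration by parts give
\begin{equation}\label{bhalf}
b(\tfrac12)=\frac1{8\pi^2}\int_0^1\frac{\ln^2(1-w^2)}{w^2}\,dw=-\frac1{2\pi^2}\int_0^1\frac{\ln(1-w^2)}{1+w}\,dw=\frac1{24}-\frac{\ln^22}{2\pi^2}.
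\end{equation}

Consider first the hopping Hamiltonian $-\frac12\sum(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x)$ and the N\'eel state, in which every second site is occupied. Let $A_1,A_2,A_3$ be adjacent intervals of $\ell$ sites each, with $\ell$ even. Their tripartite information is
\[
I_3=\sum_iS_1(A_i)-\sum_{i<j}S_1(A_i\cup A_j)+S_1(A_1\cup A_2\cup A_3).
\]
For pairs of quasiparticles its linear term vanishes \cite{CA,PB}, so the logarithm becomes the leading term.

\begin{prop}
Let $\ell=\xi t+O(1)$ with $\xi>0$.
\begin{itemize}
\item If $\xi>2$, then
\[
S_1(A_1,t)=\frac{\ln2}\pi\int_0^\pi\min(2t\sin k,\ell)\,dk+\Big(\frac1{12}-\frac{\ln^22}{\pi^2}\Big)\ln t+o(\ln t).
\]
If $\xi<2$, the same holds with the coefficient of $\ln t$ doubled.
\item If $\xi<1$ and $\xi\ne\frac23$, then
\[
I_3=-\Big(\frac13-\frac{4\ln^22}{\pi^2}\Big)\ln t+o(\ln t).
\]
If $\xi>1$ and $\xi\ne2$, then $I_3=o(\ln t)$.
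\end{itemize}
\end{prop}
\begin{proof}
With cells of two sites, $H$ is off-diagonal, $\eps_{1,2}=\pm\cos(k/2)$ and $C=\diag(1,0)$. Hence $\mathsf p=\frac12$ and $|\eps_1'-\eps_2'|=\sin(k/2)$ on $[0,2\pi)$. Each endpoint gives one corner, at $k=0$. Two endpoints that are $\xi't$ sites apart give a corner whenever $2\sin(k/2)=\xi'$. There are two such corners, both transversal, if $\xi'<2$, and none if $\xi'>2$. The first claim follows from Theorem \ref{th2} and \eqref{bhalf}.

The indicator that a set contains exactly one member of a pair is quadratic in the indicator of the set. So the linear terms cancel in $I_3$. Number the four endpoints from left to right. The corners of each single endpoint cancel as well, and so do those of the pairs $12$, $23$, $34$, $14$. The pairs $13$ and $24$, which are $2\ell$ sites apart, each have total weight $-2$. The coefficient is therefore $-8b(\frac12)$ if $\xi<1$, and $0$ if $\xi>1$.
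\end{proof}

Next consider the Ising chain $-\sum(\sigma^x_j\sigma^x_{j+1}+h\sigma_j^z)$, started from the symmetric ground state for the field $h_0$. We assume $h>0$, $h_0\ge0$ and $h,h_0\ne1$. Put
\[
H_h=2\begin{pmatrix}0&1-he^{ik}\\1-he^{-ik}&0\end{pmatrix},\qquad H=H_h,\qquad K=\sgn H,\qquad\Gamma=\sgn H_{h_0}.
\]
From now on $\eps=2|1-he^{ik}|$, so the bands are $\pm\eps$. The diagonal entries of $\hat\Gamma$ are $\pm\cos\chi$, where
\[
\chi(k)=\arg\frac{1-he^{ik}}{1-h_0e^{ik}} .
\]
Let $A=[0,\ell)$ with $\ell=\xi t+O(1)$, $\xi>0$. By the Jordan--Wigner transformation and Wick's theorem (see \cite{CEF}),
\begin{equation}\label{wick}
\langle\sigma_0^x\sigma_\ell^x\rangle_t^2=|\det T_A(\Gamma_t)| .
\end{equation}
The entropy of $\ell$ consecutive spins is one half of \eqref{entropy} with $C=(I+\Gamma)/2$, after a regrouping of the Majorana modes into cells \cite{FC}. The regrouping conjugates $H$ and $C$ by one analytic unitary matrix, so it changes neither $\eps$ nor $\hat C$.

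The sign of $\eps''$ is that of $(\cos k-h)(1-h\cos k)$. Hence $\eps'$ has a single critical point on $[0,\pi]$, a maximum equal to $2\min(h,1)$. The ray is regular if $\xi\ne4\min(h,1)$. The set
\[
\mathcal K_\xi=\{k\in(0,\pi):\ 2\eps'(k)=\xi\}
\]
has two points if $\xi<4\min(h,1)$, and is empty if $\xi>4\min(h,1)$. There is one corner above each point of $\pm\mathcal K_\xi$. The other corners lie above $k=0,\pi$, where $\hat\Gamma$ is diagonal, and they contribute nothing. Theorem \ref{th2} thus refines the formula of \cite{FC} as follows.

\begin{prop}
If $\xi\ne4\min(h,1)$, the von Neumann entropy of $\ell$ consecutive spins equals
\[
\frac1\pi\int_0^\pi\min(2\eps't,\ell)\,f_1\Big(\cos^2\frac\chi2\Big)dk+\sum_{k\in\mathcal K_\xi}b\Big(\cos^2\frac{\chi(k)}2\Big)\ln t+o(\ln t).
\]
\end{prop}

We turn to the two-point function for a quench within the ordered phase: $h,h_0<1$. Then $\cos\chi>0$, because $1+hh_0-(h+h_0)\cos k>0$. The symbol $\Gamma$ is not accretive. However, $K\Gamma$ is, since $K\Gamma+\Gamma K=2\cos\chi$. To compare their determinants we need the following lemma.

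\begin{lemma}\label{l-inv}
If $h,h_0<1$, then $T_A(\Gamma_t)^{-1}$ exists and is uniformly bounded for large $t$.
\end{lemma}
\begin{proof}
The off-diagonal entries of $K$ have positive real part. So the compressions of $K$ to intervals and half-lines are uniformly invertible.

If the lemma fails, then along a sequence $t\to\infty$ there are unit vectors $u_t=P_Au_t$ such that $v_t=\Gamma_tu_t$ satisfies $P_Av_t\to0$. Note that $u_t=\Gamma_tv_t$. Pass to weak limits $u\in\Ran\Pi$ and $v\in\Ker\Pi$, and let $u_\pm$, $v_\pm$ be their components in the bands $\pm\eps$.

Let $w$ be a smooth function with values in the band $\pm\eps$. Then $\Gamma_tw=\pm w\cos\chi+w_t$, where $w_t$ is $e^{\mp2it\eps}$ times a fixed smooth function supported in the support of $w$. We locate $w_t$ by nonstationary phase.
\begin{itemize}
\item If $\mp2\eps'\notin[0,\xi]$ on the support, then $P_Aw_t\to0$. The identity $\langle w,v_t\rangle=\langle\Gamma_tw,u_t\rangle$ gives $v_\pm=\pm u_\pm\cos\chi$ there.
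\item If $\mp2\eps'\in(0,\xi)$ on the support, then $(I-P_A)w_t\to0$. The identity $\langle w,u_t\rangle=\langle\Gamma_tw,v_t\rangle$ gives $u_\pm=\pm v_\pm\cos\chi$ there.
\end{itemize}
Thus $v_\pm=\pm\mu_\pm u_\pm$ almost everywhere, with piecewise analytic $\mu_\pm\in\{\cos\chi,1/\cos\chi\}$ and $\mu_-(k)=\mu_+(-k)$. In other words,
\[
v=Ke^{\mathsf a+\mathsf bH}u,\qquad\mathsf a=\frac12\ln(\mu_+\mu_-),\qquad\mathsf b=\frac1{2\eps}\ln\frac{\mu_+}{\mu_-}.
\]

We use Khrapkov's commutative factorization \cite{Kh}. Write $\mathsf a=2\Re\mathsf a_+$ and $\mathsf b=2\Re\mathsf b_+$, with $\mathsf a_+,\mathsf b_+$ analytic in the disc $|z|<1$, $z=e^{ik}$. Since $\mathsf b$ is odd, we may take $\mathsf b_+(0)=0$, and this cancels the simple pole of $H$ at $z=0$. So $W=\exp(\mathsf a_++\mathsf b_+H)$ is analytic in the disc. On the circle $W$ is normal, commutes with $K$, and satisfies $W^*W=e^{\mathsf a+\mathsf bH}$. Hence $W^{\pm1}$ are bounded on the circle. They grow at most like a power at the finitely many jump points, so they are bounded in the disc by the Phragm\'en--Lindel\"of principle. Now
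\[
0=\Pi v=(\Pi W^*\Pi)(\Pi K\Pi)Wu,
\]
and all three factors are invertible on $\Ran\Pi$. Therefore $u=0$.

The same argument applies at the other endpoint, to $e^{-ik\ell}u_t$. There $\Pi$ is replaced by $I-\Pi$, $\mu_+$ and $\mu_-$ are exchanged, and so are $W$ and $W^*$. So both $u_t$ and $e^{-ik\ell}u_t$ tend weakly to zero. Since $[K,\Pi]$ is compact, $[K,P_A]u_t\to0$. Then
\[
\min\cos\chi\le\Re\langle Ku_t,v_t\rangle=\Re\langle Ku_t,P_Av_t\rangle+o(1)\to0,
\]
which is a contradiction.
\end{proof}

Put $G=K\Gamma$, so that $G_t=K\Gamma_t$. The operator $P_AK(I-P_A)$ has bounded trace norm. The same is therefore true of $T_A(G_t)-T_A(K)T_A(\Gamma_t)$ and of $I-T_A(K)^2$. All three matrices $T_A(G_t)$, $T_A(K)$, $T_A(\Gamma_t)$ have uniformly bounded inverses. The inequality $|\det(I+X)|\le e^{\|X\|_1}$, used in both directions, gives
\[
|\det T_A(K)|\asymp1,\qquad|\det T_A(\Gamma_t)|\asymp|\det T_A(G_t)| .
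\]
Both diagonal entries of $\hat G$ equal $\cos\chi$, and $\det\hat G=1$. So $\nu_c=\frac1\pi\ln\cos\chi(k_c)$. The set of $y$ for which $Q(y,k)$ has one element has measure $2\min(2|\eps'|,\xi)$. From Theorem \ref{th1} and \eqref{wick} we obtain

\begin{theorem}\label{th3}
Let $0<h<1$, $0\le h_0<1$ and $\ell=\xi t+O(1)$, where $\xi>0$, $\xi\ne4h$. Then, as $t\to\infty$,
\[
|\langle\sigma^x_0\sigma^x_\ell\rangle_t|=t^{\kappa(\xi)}\exp\Big\{\frac1\pi\int_0^\pi\min(2\eps'(k)t,\ell)\ln\cos\chi(k)\,dk+O(1)\Big\},
\]
where
\[
\kappa(\xi)=\frac1{2\pi^2}\sum_{k\in\mathcal K_\xi}\ln^2\cos\chi(k).
\]
\end{theorem}

\begin{rem}
The exponential is the one found in \cite{CEF}. Outside the light cone, $\xi>4h$, we have $\kappa=0$. Inside it, $\kappa(\xi)>0$ whenever $h\ne h_0$, so no amplitude depending only on $h$, $h_0$ and $\ell/t$ can be correct. For a weak quench $\kappa$ is of order $(h-h_0)^4$, which makes the power hard to see numerically.
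\end{rem}

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We recall the parabolic cylinder model of Its \cite{I}, in the form given in \cite[Section 3.3 and Appendix A]{RS}. Let $r_1,r_2\in\mathbb C$ with $1+r_1r_2\notin(-\infty,0]$, and let $\nu=-\frac1{2\pi}\ln(1+r_1r_2)$. In this appendix $\Gamma(\cdot)$ is Euler's function and $D_a$ is the parabolic cylinder function. Put
\[
\beta_{12}=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2-3\pi i/4}}{r_1\Gamma(-i\nu)},\qquad
\beta_{21}=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2-\pi i/4}}{r_2\Gamma(i\nu)} .
\]
Both are analytic in $(r_1,r_2)$, also at $r_1r_2=0$, because $\nu/(r_1r_2)$ is analytic. Let $(w_1,w_2)=(e^{-3\pi i/4},e^{-\pi i/4})$ for $\Im\zeta>0$ and $(w_1,w_2)=(e^{\pi i/4},e^{3\pi i/4})$ for $\Im\zeta<0$. The matrix
\[
m_0(\zeta)=\begin{pmatrix}
w_1^{-i\nu}D_{i\nu}(w_1\zeta)&i\beta_{12}\,w_2^{1+i\nu}D_{-i\nu-1}(w_2\zeta)\\
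-i\beta_{21}\,w_1^{1-i\nu}D_{i\nu-1}(w_1\zeta)&w_2^{i\nu}D_{-i\nu}(w_2\zeta)
\end{pmatrix}
\]
has determinant one and satisfies $m_{0+}=m_{0-}j_0$ on $\R$.

Let $j_L$ and $j_R$ be the left and right triangular factors in \eqref{j0}, taken from the first factorization if $\Re\zeta>0$ and from the second if $\Re\zeta<0$. Define
\begin{equation}\label{mG}
m^\Gamma=m_0\,\mathsf T\,e^{i\zeta^2\sigma_3/4}\zeta^{-i\nu\sigma_3},\qquad
\mathsf T=\begin{cases}j_R^{-1},&0<\Im\zeta<|\Re\zeta|,\\ j_L,&0<-\Im\zeta<|\Re\zeta|,\\ I,&|\Im\zeta|>|\Re\zeta|.\end{cases}
\end{equation}
Then $m^\Gamma$ has no jump on $\R$ and is analytic in $(r_1,r_2)$. As $\zeta\to\infty$ it satisfies $m^\Gamma=I+O(1/\zeta)$, uniformly in $\arg\zeta$ and locally uniformly in $(r_1,r_2)$. Its jumps tend to $I$ at a Gaussian rate in sectors around the four diagonal rays. So the estimate persists when the rays are slightly moved, as in \eqref{Z}.

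\begin{thebibliography}{99}

\bibitem{BC} A. Bastianello and P. Calabrese, Spreading of entanglement and correlations after a quench with intertwined quasiparticles, \textit{SciPost Phys.} \textbf{5}, 033 (2018).

\bibitem{BTC} B. Bertini, E. Tartaglia and P. Calabrese, Entanglement and diagonal entropies after a quench with no pair structure, \textit{J. Stat. Mech.} (2018), 063104.

\bibitem{CA} F. Caceffo and V. Alba, Negative tripartite mutual information after quantum quenches in integrable systems, \textit{Phys. Rev. B} \textbf{108}, 134434 (2023).

\bibitem{CC} P. Calabrese and J. Cardy, Evolution of entanglement entropy in one-dimensional systems, \textit{J. Stat. Mech.} (2005), P04010.

\bibitem{CEF} P. Calabrese, F. H. L. Essler and M. Fagotti, Quantum quench in the transverse field Ising chain I: Time evolution of order parameter correlators, \textit{J. Stat. Mech.} (2012), P07016; arXiv:1204.3911.

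\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \textit{Ann. of Math.} \textbf{137} (1993), 295--368.

\bibitem{FC} M. Fagotti and P. Calabrese, Evolution of entanglement entropy following a quantum quench: Analytic results for the XY chain in a transverse magnetic field, \textit{Phys. Rev. A} \textbf{78}, 010306 (2008).

\bibitem{Ga} O. Gamayun, Finite temperature Fredholm determinants for dynamical correlation functions, preprint arXiv:2610.18750.

\bibitem{I} A. R. Its, Asymptotic behavior of the solutions to the nonlinear Schr\"odinger equation, and isomonodromic deformations of systems of linear differential equations, \textit{Dokl. Akad. Nauk SSSR} \textbf{261} (1981), 14--18.

\bibitem{IIKS1} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, \textit{Int. J. Mod. Phys. B} \textbf{4} (1990), 1003--1037.

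\bibitem{IIKS2} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Temperature correlations of quantum spins, \textit{Phys. Rev. Lett.} \textbf{70} (1993), 1704.

\bibitem{IJK} A. R. Its, B.-Q. Jin and V. E. Korepin, Entropy of XY spin chain and block Toeplitz determinants, arXiv:quant-ph/0606178.

\bibitem{Kh} A. A. Khrapkov, Certain cases of the elastic equilibrium of an infinite wedge with a nonsymmetric notch at the vertex, subjected to concentrated forces, \textit{J. Appl. Math. Mech.} \textbf{35} (1971), 625--637.

\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, Riemann--Hilbert approach to a generalized sine kernel and applications, \textit{Comm. Math. Phys.} \textbf{291} (2009), 691--761.

\bibitem{Ko} K. K. Kozlowski, Riemann--Hilbert approach to the time-dependent generalized sine kernel, \textit{Adv. Theor. Math. Phys.} \textbf{15} (2011), 1655--1743.

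\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and frequency limiting, \textit{J. Math. Anal. Appl.} \textbf{77} (1980), 469--481.

\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: A rigorous proof, \textit{Phys. Rev. Lett.} \textbf{112}, 160403 (2014).

\bibitem{PB} G. Parez and R. Bonsignori, Analytical results for the entanglement dynamics of disjoint blocks in the XY spin chain, \textit{J. Phys. A} \textbf{55}, 505005 (2022).

\bibitem{Pe} I. Peschel, Calculation of reduced density matrices from correlation functions, \textit{J. Phys. A} \textbf{36} (2003), L205--L208.

\bibitem{RS} Ya. Rybalko and D. Shepelsky, Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation, \textit{J. Math. Phys.} \textbf{60}, 031504 (2019); arXiv:1710.07961.

\bibitem{So} A. V. Sobolev, Functions of self-adjoint operators in ideals of compact operators, \textit{J. London Math. Soc.} \textbf{95} (2017), 157--176.

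\bibitem{V} G. G. Varzugin, Asymptotics of oscillatory Riemann--Hilbert problems, \textit{J. Math. Phys.} \textbf{37} (1996), 5869--5892.

\bibitem{W} H. Widom, On a class of integral operators with discontinuous symbol. In \textit{Toeplitz Centennial}, Birkh\"auser, Basel, 1982, 477--500.

\end{thebibliography}
\end{document}
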